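\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{defrem}[para]{Definitions and Remarks}
\newtheorem{construction}[para]{Construction}
\newtheorem{notation}[para]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{bsthm}{Theorem \ref{bs}}
\numberwithin{equation}{section}

\newcommand\HH{{\mathbb H}}
\newcommand\FF{{\mathbb F}}
\newcommand\CC{{\mathbb C}}
\newcommand\cF{{\mathcal F}}
\newcommand\eps{\varepsilon}
\newcommand\thin{M_{\rm thin}}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
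\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Volume and Heegaard genus of hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is a constant $C$ such that every finite-volume orientable hyperbolic $3$-manifold $M$ has Heegaard genus at most $5.2\vol M+C$. The coefficient cannot be made smaller than $0.197$. For sequences of closed manifolds that converge to $\HH^3$ in the sense of Benjamini and Schramm, we lower it to $1/(2\pi)=0.159\ldots$. The proofs construct a Heegaard splitting by puncturing and collapsing the faces of a Voronoi complex, and assign a separate piece of volume to each handle. The earlier explicit linear bounds concern homology and the rank of the fundamental group, and have coefficients greater than $150$.
\end{abstract}

\maketitle

\section{Introduction}

The volume of a finite-volume hyperbolic $3$-manifold is determined by its topology, and one would like to know how much topology a given volume can hold. For a closed, orientable manifold $M$ and a prime $p$, three classical invariants are related by
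\[ \dim H_1(M;\FF_p)\le\rank\pi_1(M)\le\Hg(M). \]
Here $\Hg$ is the \emph{Heegaard genus}, the least genus of a surface that splits the manifold into two compression bodies. For a cusped manifold it refers to the compact core.

The work of J\o rgensen and Thurston shows that $\Hg(M)$ is bounded by some multiple of $\vol M$; see \cite{KR} and \cite[Theorem 11]{Hu}. That argument triangulates the thick part at the scale of the Margulis constant, and no realistic coefficient seems to have been extracted from it. Shalen \cite{Sh1} raised the problem of finding bounds for Heegaard genus and rank similar to those known for homology. The explicit linear bounds in the literature are the following.
\begin{itemize}
\item Agol, Leininger and Margalit \cite{ALM} proved that $\dim H_1(M;\FF_p)\le334.08\vol M$.
\item Guzman and Shalen \cite{GS1} lowered the coefficient to $168.602$. They also proved that $\rank\pi_1(M)<1+167.79\vol M$ if $\pi_1(M)$ is $2$-semifree.
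\item In \cite{GS2} they obtained coefficients between $157$ and $159$, under restrictions on the subgroups of $\pi_1(M)$.
\end{itemize}
Much better estimates are known for manifolds of small volume. For example, DeBlois and Shalen \cite{DS} show that a compact, orientable hyperbolic $3$-manifold with connected geodesic boundary of genus $2$, and with volume at most $7.32$, has Heegaard genus at most $4$.

Our main result bounds the largest of the three invariants.

\begin{mainthm}
There is a constant $C$ such that every finite-volume orientable hyperbolic $3$-manifold $M$ satisfies
\[ \Hg(M)\le 5.2\vol M+C. \]
\end{mainthm}

For closed $M$ the same bound follows for $\rank\pi_1(M)$, with no hypothesis on subgroups, and for $\dim H_1(M;\FF_p)$. We do not compute $C$. It depends on a non-effective theorem of Shalen, quoted as Theorem \ref{margulis} below, so the result is informative only for large volumes.

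The coefficient $5.2$ is surely not sharp, but it is within a factor of $27$ of the best one. Indeed, a L\"obell manifold of order $n$ is a small cover of a right-angled polyhedron with $2n+2$ faces. Its first homology over $\FF_2$ therefore has dimension $2n-1$ \cite{DJ}. Its volume is asymptotic to $10nv_3$, where $v_3=1.0149\ldots$ is the volume of a regular ideal tetrahedron \cite{MPV}. So the coefficient cannot be less than $1/(5v_3)=0.197\ldots$.

Our second theorem shows that manifolds with large injectivity radius cannot attain this ratio. A sequence of closed hyperbolic $3$-manifolds $M_n$ \emph{converges to $\HH^3$ in the sense of Benjamini and Schramm} if, for each $L$, the points of injectivity radius less than $L$ make up a fraction of the volume of $M_n$ that tends to $0$.

\begin{bsthm}
If a sequence of closed, orientable hyperbolic $3$-manifolds $M_n$ converges to $\HH^3$ in the sense of Benjamini and Schramm, then
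\[ \limsup_{n\to\infty}\frac{\Hg(M_n)}{\vol M_n}\le\frac1{2\pi}. \]
\end{bsthm}

This applies, for instance, to the principal congruence covers of a closed arithmetic manifold. Lackenby \cite{La} showed that the Heegaard genus of these covers grows linearly with the degree, so $1/(2\pi)$ cannot be replaced by $0$.

We now describe the body of the paper. In Section \ref{voronoi} we start with the $2$-skeleton of a Voronoi complex in $M$. We puncture the face whose dual arc is shortest, collapse as far as possible, and repeat. The arcs dual to the punctured faces form the spine of a Heegaard splitting. The key observation is that, at each stage, the surviving faces form a mod $2$ cycle in a definite neighborhood of the next arc to be chosen. This gives a parity rule, which takes the place of the algebraic independence that one would use in an argument about homology.

In Section \ref{sectors} we attach a spherical sector to each chosen arc, and use the parity rule to show that sectors belonging to different handles are disjoint. A long sector is close to a piece of a ``muffin'' in the sense of Kojima and Miyamoto \cite{KM}. The volume bound of \cite{KM} uses one muffin and that of \cite{DS} uses two; we use one piece for every handle.

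A sector may overlap its own translates, and then its image in $M$ can have arbitrarily small volume. In Section \ref{thinpart} we show that the translates responsible are arranged along a single curve. This makes the multiplicity integrable over a Margulis tube, with a small average. Theorem \ref{main} is proved in Section \ref{volume}. Section \ref{large} proves Theorem \ref{bs} by applying the construction to a sparse random set of points.

Several ingredients have antecedents. Choosing shortest arcs and separating them by angles goes back to Gromov's short bases \cite{Gr}. Our arcs belong to the relative neighborhood graph of Toussaint \cite{To}, whose role in Vietoris--Rips homology is studied in \cite{KMRT}. Discarding the longest edge of a Delaunay triangle is due to Urquhart \cite{Ur}. Poisson--Voronoi tessellations of low intensity were used to bound Cheeger constants of surfaces in \cite{BCP}, and ranks of higher-rank lattices in \cite{FMW}.

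\section{Heegaard splittings from Voronoi complexes}\label{voronoi}

In Sections \ref{voronoi}--\ref{thinpart}, $M=\HH^3/\Gamma$ is a closed, orientable hyperbolic $3$-manifold. For $r>0$ we define $\beta(r)\in(0,\pi/6)$ and $R(r)>0$ by
\[ \sin\beta(r)=\frac1{2\cosh r},\qquad \sinh R(r)=\frac2{\sqrt3}\sinh r. \]
An equilateral triangle of side $2r$ has angles $2\beta(r)$ and circumradius $R(r)$. The function $\beta$ is decreasing, $R$ is increasing, $r<R(r)<2r$, and
\begin{equation}\label{trig}
\cos\beta(r)=\frac{\tanh r}{\tanh R(r)},\qquad \cos2\beta(r)=\frac{\tanh r}{\tanh 2r}.
\end{equation}

\subsection*{Puncturing and collapsing}

\begin{defrem}
Fix a non-empty finite set $S\subset M$. The points of its preimage in $\HH^3$ will be called \emph{sites}. Let $f$ denote the distance to the nearest site, regarded as a function on $\HH^3$ or on $M$. The Voronoi regions of the sites are compact convex polyhedra, and they form a $\Gamma$-invariant polyhedral complex (see \cite[\S2]{GS1}). Since $\Gamma$ is torsion-free, it acts freely on the cells. We call the $2$-cells \emph{faces} and the $1$-cells \emph{ridges}.

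A face $F$ separates the regions of two sites $x$ and $y$, and lies in their bisecting plane. We call $[x,y]$ the \emph{dual arc} of $F$, and write $2r(F)$ for its length. Note that $f\ge r(F)$ on $F$.

The sites whose regions contain a given ridge lie on a circle whose axis contains the ridge. There are at least three of them. The faces containing the ridge correspond to the pairs of these sites that are consecutive on the circle.

A $\Gamma$-invariant set of faces is \emph{closed} if no ridge lies on exactly one of its members.
\end{defrem}

\begin{construction}\label{algorithm}
Let $\cF_0$ be the set of all faces; it is closed. Suppose that a non-empty closed set $\cF_{i-1}$ has been defined. Choose $F_i\in\cF_{i-1}$ with $r(F_i)$ as small as possible, and delete its orbit. Then, as long as some ridge lies on exactly one remaining face, delete the orbit of that face. Let $\cF_i$ be the resulting closed set.

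There are finitely many orbits of faces, so $\cF_N=\emptyset$ for some $N$. For $1\le i\le N$, let $e_i$ be the dual arc of $F_i$, let $m_i$ be its midpoint, and set $r_i=r(F_i)$. Then $r_1\le\dots\le r_N$.
\end{construction}

\begin{lemma}\label{gabriel}
The point $m_i$ lies in the interior of $F_i$. Hence $f(m_i)=r_i$, and $e_i$ meets the $2$-skeleton of the Voronoi complex only at $m_i$.
\end{lemma}

\begin{proof}
Write $e_i=[x,y]$, and suppose that the first assertion fails. Then $F_i$ has a ridge $E$ such that, in the plane of $F_i$, the point $m_i$ lies on the line through $E$ or on the side of it away from $F_i$. If $w\ne x,y$ is a site whose region contains $E$, then the half-plane on the side of $F_i$ is defined by $\dist(\cdot,x)\le\dist(\cdot,w)$. Hence $\dist(m_i,w)\le r_i$. So all the sites around $E$ lie in the closed ball with diameter $[x,y]$.

Let $[w,w']$ be the dual arc of another face containing $E$. It is not a diameter of this ball, for otherwise $x$ and $y$ would separate $w$ from $w'$ on the circle. So it is shorter than $e_i$, and that face does not belong to $\cF_{i-1}$. Thus $E$ lies on exactly one member of $\cF_{i-1}$, a contradiction. The remaining assertions follow from the convexity of the Voronoi regions.
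\end{proof}

\begin{proposition}\label{spine}
The arcs $e_1,\dots,e_N$ project to the spine of one handlebody in a Heegaard splitting of $M$. In particular, $\Hg(M)\le N-\#S+1\le N$.
\end{proposition}

\begin{proof}
By Lemma \ref{gabriel}, the arcs project to an embedded graph $\mathcal G$ with vertex set $S$ and $N$ edges. Let $Z\subset M$ be the image of the $2$-skeleton, with a small open disk removed about the image of each $m_i$. The complement of $Z$ consists of $\#S$ open balls joined along $N$ disks. So $M$ is the union of regular neighborhoods of $\mathcal G$ and of $Z$, meeting along their boundaries.

Each punctured face collapses onto its boundary. Every other deletion in Construction \ref{algorithm} is an elementary collapse of a face through a free ridge. Hence $Z$ collapses to a graph, and its regular neighborhood is a disjoint union of handlebodies. The complement of such a neighborhood is connected, so $\mathcal G$ is connected. The two neighborhoods therefore form a Heegaard splitting, of genus $N-\#S+1$.
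\end{proof}

\subsection*{Parity}

Say that a set is \emph{$i$-small} if it lies in an open ball of radius $R(r_i)$.

\begin{lemma}\label{parity}
For each $i$ there is a symmetric function $\chi_i(a,b)\in\FF_2$, defined on the $i$-small pairs of (possibly equal) sites, with the following properties.
\begin{enumerate}
\item If $\{a,b,c\}$ is $i$-small, then $\chi_i(a,b)+\chi_i(b,c)+\chi_i(a,c)=0$.
\item If $\dist(a,b)<2r_i$, then $\chi_i(a,b)=0$.
\item If $[a,b]$ is a translate of $e_i$, then $\chi_i(a,b)=1$.
\item If $[a,b]$ is a translate of $e_k$ with $k<i$, then $\chi_i(a,b)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the union of the faces in $\cF_{i-1}$, and set $\Omega=\{f<R(r_i)\}\subset\HH^3$.

Suppose that a ridge lies on three or more members of $\cF_{i-1}$. Let $\varrho$ be the radius of its circle of sites; then $f\ge\varrho$ on the ridge. One of these faces corresponds to an arc of the circle of angle at most $2\pi/3$. Hence $\sinh r_i\le(\sqrt3/2)\sinh\varrho$, that is, $\varrho\ge R(r_i)$. So the ridge misses $\Omega$.

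Since $\cF_{i-1}$ is closed, each ridge that meets $\Omega$ thus lies on $0$ or $2$ of its members. Therefore $P\cap\Omega$ is a locally finite mod $2$ cycle in $\Omega$. A generic loop that is null-homotopic in $\Omega$ crosses $P$ an even number of times.

For a site $a$, let $B_a\subset\Omega$ be the open ball of radius $R(r_i)$ about $a$. A set of sites is $i$-small exactly when their balls have a common point, and in that case the union of the balls is contractible. Define $\chi_i(a,b)$ to be the parity of the number of times that a generic path from $a$ to $b$ in $B_a\cup B_b$ crosses $P$. This is well defined, and (1) holds.

For the other assertions we use the path $[a,b]$. In (2) we have $f<r_i$ on this path, whereas $f\ge r_i$ on $P$. Assertions (3) and (4) follow from Lemma \ref{gabriel}, because $F_i\in\cF_{i-1}$ and $F_k\notin\cF_{i-1}$ for $k<i$.
\end{proof}

\begin{lemma}\label{lune}
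If $[x,y]$ is a translate of $e_i$, then no site is at distance less than $2r_i$ from both $x$ and $y$.
\end{lemma}

\begin{proof}
Suppose that $w$ is such a site. Let $\varrho$ be the radius of the smallest closed disk containing the triangle $xyw$. If a side is a diameter of this disk, then $\varrho\le r_i$. Otherwise the vertices lie on its boundary and the center lies in the triangle, so some side subtends an angle of at least $2\pi/3$. This gives $\varrho\le R(r_i)$, with equality only for the equilateral triangle of side $2r_i$.

In either case $\{x,y,w\}$ is $i$-small. This contradicts (1), (2) and (3) of Lemma \ref{parity}.
\end{proof}

\section{A sector for every handle}\label{sectors}

\begin{definition}
If $\dist(x,y)=2r$, the \emph{sector} $\Sigma(x,y)$ is the set of points $z$ such that $0<\dist(x,z)<r$ and the angle at $x$ between $[x,z]$ and $[x,y]$ is less than $\beta(r)$.
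\end{definition}

\begin{lemma}\label{geometry}
Let $\dist(x,y)=2r\le2r'=\dist(x',y')$, and let $z\in\Sigma(x,y)\cap\Sigma(x',y')$. Let $v$ be whichever of $x$ and $x'$ is nearer to $z$ (either, in case of a tie). Suppose that $\dist(v,y)\ge2r$ and $\dist(v,y')\ge2r'$. Then:
\begin{enumerate}
\item each of $\{v,x,y\}$, $\{v,x',y'\}$ and $\{v,y,y'\}$ lies in an open ball of radius $R(r')$; and
\item $\dist(y,y')<2r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $G(t)=\cosh t\cosh2r-\sinh t\sinh2r\cos\beta(r)$. Consider a triangle in which two sides have lengths $t$ and $2r$. By the law of cosines, the angle between them is less than $\beta(r)$ exactly when the hyperbolic cosine of the third side is less than $G(t)$. By (\ref{trig}), we have $G'<0$ on $[0,r]$, and $G(t)\le\cosh t$ for $t\ge R(r)$.

Let $q$ be the point at distance $R(r)$ from $x$ on the ray from $x$ through $z$. Then $\dist(q,y)<R(r)$, and $\dist(q,v)\le\dist(q,z)+\dist(z,v)\le\dist(q,x)$. Moving $q$ slightly toward $z$, we obtain a point at distance less than $R(r)$ from $v$, $x$ and $y$. The same argument applies to $\{v,x',y'\}$.

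Now set $t=\dist(v,z)$ and $g=\dist(z,y)$. We have
\[ \cosh g<G(\dist(x,z))\le G(t)\le\cosh2r. \]
Thus $g<2r\le\dist(v,y)\le t+g$, and in particular $t>0$. Let $c(s)$ be the unit-speed ray from $v$ through $z$, and fix a plane containing it. This plane contains a point $y_0$ with $\dist(v,y_0)=2r$ and $\dist(z,y_0)=g$. Since $\cosh g<G(t)$, the angle at $v$ between $c$ and $[v,y_0]$ is less than $\beta(r)$. Since $G'(t)<0$, it follows that $\dist(c(s),y_0)$ is decreasing at $s=t$. So the angle $\theta_0$ between $c'(t)$ and $[z,y_0]$ is acute.

The angle $\theta$ between $c'(t)$ and $[z,y]$ is at most $\theta_0$, because $\dist(v,y)\ge\dist(v,y_0)$. Hence
\[ \dist(c(s),y)\le\dist(c(s),y_0)<s\qquad\text{for } s\ge R(r). \]
Define $y_0'$, $\theta_0'$ and $\theta'$ in the same way from $y'$ and $r'$, with $y_0'$ on the other side of $c$ in the plane. Both $y$ and $y'$ are at distance less than $R(r')$ from $c(R(r'))$. Moving this point slightly toward $v$ completes the proof of (1).

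The angle at $z$ between $y$ and $y'$ is at most $\theta+\theta'\le\theta_0+\theta_0'<\pi$. So $\dist(y,y')\le\dist(y_0,y_0')$. The angle $\phi$ at $v$ between $y_0$ and $y_0'$ is less than $\beta(r)+\beta(r')\le2\beta(r)$. By (\ref{trig}), $\cos\phi>\tanh r/\tanh2r'$. By the law of cosines this says that $\dist(y_0,y_0')<2r'$, which proves (2).
\end{proof}

\begin{proposition}\label{disjoint}
Let $i<j$, and let $[x,y]$ and $[x',y']$ be translates of $e_i$ and $e_j$, with their endpoints taken in either order. Then $\Sigma(x,y)\cap\Sigma(x',y')=\emptyset$.
\end{proposition}

\begin{proof}
Suppose that $z$ lies in both sectors, and choose $v$ as in Lemma \ref{geometry}. Then $\dist(v,x)<2r_i$ and $\dist(v,x')<2r_j$. Lemma \ref{lune} gives $\dist(v,y)\ge2r_i$ and $\dist(v,y')\ge2r_j$. So Lemma \ref{geometry} applies, and its three triples are $j$-small.

By Lemma \ref{parity} we have $\chi_j(v,x)=\chi_j(v,x')=0$. Hence
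\[ \chi_j(v,y)=\chi_j(x,y)=0,\qquad \chi_j(v,y')=\chi_j(x',y')=1, \]
and so $\chi_j(y,y')=1$. But $\dist(y,y')<2r_j$, which contradicts (2) of Lemma \ref{parity}.
\end{proof}

\begin{corollary}\label{valence}
Let $x$ be a site and let $L>0$. The number of indices $i$ such that $r_i\le L$ and some translate of $e_i$ ends at $x$ is at most $D(L)=2/(1-\cos\beta(L))$.
\end{corollary}

\begin{proof}
Choose one sector with apex $x$ for each such index. By Proposition \ref{disjoint}, these determine disjoint caps of angular radius at least $\beta(L)$ in the unit tangent sphere at $x$.
\end{proof}

\section{Sectors in the thin part}\label{thinpart}

\begin{defrem}
Set $\eps=1.098$, a number slightly less than $\log3$. In this section we assume that $\eps$ is a \emph{Margulis number} for $M$. This means that any two elements of $\Gamma$ commute if they both move some point by less than $\eps$. For $\gamma\in\Gamma$ and $z\in\HH^3$, set
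\[ u_\gamma(z)=\sinh\bigl(\tfrac12\dist(z,\gamma z)\bigr),\qquad u(z)=\min_{\gamma\ne1}u_\gamma(z),\qquad u_0=\sinh(\eps/2). \]
We have $u_0^2>0.3329$. The function $u$ descends to $M$. The set $\thin=\{u<u_0\}\subset M$ is a disjoint union of tubes about closed geodesics, and its complement is non-empty. We also assume in this section that $S\cap\thin=\emptyset$.

If $\gamma$ has complex length $2w$, and $z$ is at distance $\rho$ from its axis, then
\begin{equation}\label{displacement}
u_\gamma(z)^2=\cosh^2\rho\,\sinh^2(\re w)+\sinh^2\rho\,\sin^2(\im w).
\end{equation}
\end{defrem}

\begin{lemma}\label{tubes}
For $0<s<u_0$ we have $\vol\{z\in M:u(z)\le s\}\le(s/u_0)^2\vol\thin$.
\end{lemma}

\begin{proof}
Let $T$ be a component of $\thin$, with core of length $\ell$. If $T\cap\{u\le s\}$ is non-empty, it is the tube $\{u_\gamma\le s\}$ for some $\gamma\ne1$ in the cyclic group of $T$. By (\ref{displacement}), $u_\gamma^2=A+B\sinh^2\rho$ for constants $A,B>0$. The tube of radius $\rho$ has volume $\pi\ell\sinh^2\rho$. So the volume in question is
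\[ \pi\ell\,\frac{s^2-A}B\le\frac{s^2}{u_0^2}\,\pi\ell\,\frac{u_0^2-A}B\le\frac{s^2}{u_0^2}\vol T.\qedhere \]
\end{proof}

\begin{notation}\label{K}
We use upper half-space coordinates $(\zeta,t)\in\CC\times(0,\infty)$, and write $p_s=(0,e^s)$. The distance $\rho$ from $(\zeta,t)$ to the vertical axis satisfies $\sinh\rho=|\zeta|/t$. The open set
\[ \{(\zeta,t): t>1,\ |\zeta|<1/2,\ |\zeta|<0.3\,t\} \]
has volume $0.09\pi\log(5/3)+0.045\pi=0.28580\ldots$. We fix, once and for all, a compact subset $K$ of it with $\vol K>0.2857$. We also set
\[ U_1=0.304,\qquad U_k=1.06\,U_1/k\quad(k\ge2). \]
\end{notation}

\begin{proposition}\label{multiplicity}
There is a universal constant $r_0$ with the following property. Suppose that $r=r_i\ge r_0$, and choose coordinates in which the endpoints of $e_i$ are $x=p_r$ and $y=p_{-r}$. Then $K\subset\Sigma(x,y)$. Moreover, if an orbit $\Gamma z$ has exactly $n\ge2$ points in $K$, then $u(z)\le U_{n-1}$.
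\end{proposition}

\begin{proof}
The symbols $o(\cdot)$ and $O(\cdot)$ will refer to $r\to\infty$, with bounds that depend only on $K$. We take $r$ to be large throughout.

For $z=(\zeta,t)\in K$ we have $\dist(z,x)=r-\log t+o(1)$. The angle at $x$ between $z$ and $y$ is acute, with sine $(2|\zeta|+o(1))e^{-r}$, while $\sin\beta(r)=(1+o(1))e^{-r}$. Hence $K\subset\Sigma(x,y)$.

Lemma \ref{lune}, applied to the sites $\gamma^{\pm1}x$ or $\gamma^{\pm1}y$, shows that:
\begin{equation}\label{direct}
\text{if $\gamma\in\Gamma$ moves $x$ or $y$ by less than $2r$, then }\dist(\gamma x,y),\ \dist(\gamma y,x)\ge2r.
\end{equation}
If $\gamma$ is represented by $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in{\rm SL}_2(\CC)$, then
\begin{equation}\label{matrix}
2\cosh\dist(\gamma p_s,p_{s'})=|a|^2e^{s-s'}+|d|^2e^{s'-s}+|b|^2e^{-s-s'}+|c|^2e^{s+s'}.
\end{equation}
Say that an element $\gamma\ne1$ of $\Gamma$ is \emph{overlapping} if $\gamma K\cap K\ne\emptyset$.

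\smallskip\noindent\emph{Step 1. Suppose that $\gamma\ne1$, and that $z$ and $z'=\gamma z$ lie in $K$. Then}
\begin{equation}\label{step1}
u_\gamma(z)<U_1,\qquad 0<|bc|<0.43^2,\qquad |b/c|+|c/b|=O(e^r).
\end{equation}

Both points are at distance less than $r$ from $x$. So $\gamma$ moves $x$ by less than $2r$, and (\ref{direct}) applies. Let $p_s$ and $p_{s'}$ be the projections of $z$ and $z'$ to the vertical axis, and let $\rho$ and $\rho'$ be their distances from it. Thus $\sinh\rho,\sinh\rho'<0.3$. We have $\dist(z,p_{\pm r})=r\mp s+\log\cosh\rho+o(1)$, and similarly for $z'$. By (\ref{direct}), both $\dist(z,x)+\dist(z',y)$ and $\dist(z,y)+\dist(z',x)$ are at least $2r$. Hence $|s-s'|\le\log1.09+o(1)$, and
\[ \cosh\dist(z,z')\le\cosh\rho\cosh\rho'\cosh(s-s')+\sinh\rho\sinh\rho'\le1.18405+o(1). \]
This gives $u_\gamma(z)^2\le0.092025+o(1)<U_1^2$.

Next, $\dist(\gamma p_s,p_{s'})\le\rho+\rho'$, so the right side of (\ref{matrix}) is at most $2.36$. It follows that all four entries are $O(1)$, that $|a|^2+|d|^2<2.6$, and that $|ad|+|bc|\le1.18$. By (\ref{direct}) and (\ref{matrix}) we have $|a|,|d|\ge1-o(1)$. Hence $|bc|\le0.18+o(1)<0.43^2$.

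Finally, $\gamma$ moves each of the sites $x$ and $y$ by at least $\eps$, and $2\cosh\eps>3.3$. So (\ref{matrix}) gives $|b|,|c|\ge e^{-r}/2$. This proves (\ref{step1}).

\smallskip\noindent\emph{Step 2. A region that the centralizer avoids.}

Now let $\Gamma z$ have $n\ge2$ points in $K$, one of which is $z$. Since $U_1<u_0$, the elements $\gamma$ with $\gamma z\in K$ commute. They therefore lie in a maximal cyclic subgroup $\Gamma_0$ of $\Gamma$. The loxodromic and elliptic isometries that fix the two ends of the axis of $\Gamma_0$ are given by
\[ \gamma_w=(\cosh w)I+(\sinh w)X,\qquad w\in\CC, \]
where $X$ has trace $0$ and $X^2=I$. The complex length of $\gamma_w$ is $2w$. Let $\Lambda$ be the group of all $w$ such that $\gamma_w$ represents an element of $\Gamma_0$. It contains $i\pi$.

By (\ref{step1}) the off-diagonal entries of $X$ are non-zero. So its diagonal entries are $\coth W$ and $-\coth W$ for some $W\in\CC$. Changing the sign of $X$ if necessary, we may take $\re W\ge0$ and $|\im W|\le\pi/2$. Set $h=|\sinh W|$. The entries of $\gamma_w$ satisfy
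\[ |b_wc_w|=\frac{|\sinh w|^2}{h^2},\qquad |d_w|=\frac{|\sinh(W-w)|}h,\qquad a_w+d_w=2\cosh w. \]
The ratio $b_w/c_w$ does not depend on $w$. So (\ref{step1}) gives $|b_w|^2+|c_w|^2=O(e^r)\,|b_wc_w|$. We claim that no $w\in\Lambda$ satisfies
\begin{equation}\label{hole}
|\re w|\le2,\qquad|\sinh w|\le0.995h,\qquad|\sinh(W-w)|\le0.995h.
\end{equation}
Indeed, for such a $w$ we would have
\[ a_w=O(1),\qquad |d_w|\le0.995,\qquad \min(|b_w|,|c_w|)\le0.995,\qquad |b_w|^2+|c_w|^2=O(e^r). \]
By (\ref{matrix}), $\gamma_w$ would move $x$ or $y$ by less than $2r$, and we would have $\dist(\gamma_wy,x)<2r$. This contradicts (\ref{direct}).

\smallskip\noindent\emph{Step 3. We have $h<1.25$.}

We use the identity $|\sinh w|^2=\sinh^2(\re w)+\sin^2(\im w)$. Suppose that $h\ge1.25$. If $\gamma_w\in\Gamma_0$ is overlapping, then (\ref{displacement}) and (\ref{step1}) give $0<|\re w|<0.3$. So some integer multiple $w_*$ of $w$ has real part in $[0.37,0.67]$. Then $|\sinh w_*|\le\cosh0.67<0.99h$. Since $0\le\re W\le\sinh^{-1}h$, we also have
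\[ |\sinh(W-w_*)|\le\max\bigl(\cosh0.67,\ \cosh(\sinh^{-1}h-0.37)\bigr). \]
The second term, divided by $h$, equals $\sqrt{1+h^{-2}}\cosh0.37-\sinh0.37$, which is less than $0.991$. So $w_*$ satisfies (\ref{hole}), a contradiction.

\smallskip\noindent\emph{Step 4. Represent each overlapping element of $\Gamma_0$ as $\gamma_w$ with $|\im w|\le\pi/2$. Then these numbers $w$ satisfy $|w|<0.568$, and they lie on one real line through $0$.}

For such a $w$, (\ref{step1}) gives $|\sinh w|<0.43h<0.5375$. Set $\alpha=\sin^{-1}|\sinh w|$. Then $|\im w|\le\alpha$, so $|\im w|\le(\alpha/\sin\alpha)|\sin(\im w)|$. Also $|\re w|\le|\sinh(\re w)|$. Hence
\[ |w|\le\alpha\le0.454h<0.568. \]

Suppose that two such numbers are linearly independent over $\mathbb R$. Every point of $\CC$ is within $0.454h/\sqrt2<0.322h$ of the lattice that they generate. So $\Lambda$ contains a point $w=W/2+\xi$ with $|\xi|\le0.322h<0.403$. It follows that $\sinh|\xi|\le0.331h$ and $|\re w|<2$.

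Set $\sigma=|\sinh(W/2)|$ and $\kappa=|\cosh(W/2)|$, so that $h=2\sigma\kappa$. We have
\[ 2\kappa^2=\cosh(\re W)+\cos(\im W),\qquad 2\sigma^2=\cosh(\re W)-\cos(\im W). \]
Hence $h\le2\kappa^2$, and by Step 3, $1/\sqrt2\le\kappa\le1.141$. The addition formula now gives
\[ \frac{|\sinh(W/2\pm\xi)|}h\le\frac{\sigma\cosh|\xi|+\kappa\sinh|\xi|}h\le\frac12\sqrt{\kappa^{-2}+0.44\kappa^2}+0.331\kappa. \]
The last expression is a convex function of $\kappa$. Its values at $1/\sqrt2$ and $1.141$ are $0.979\ldots$ and $0.956\ldots$. So $w$ satisfies (\ref{hole}), a contradiction.

\smallskip\noindent\emph{Step 5. Counting the points.}

If $n=2$, the conclusion is contained in Step 1. In general, by Step 4, the points of $\Gamma z\cap K$ are $\gamma_{w_1}z,\dots,\gamma_{w_n}z$, where the $w_j$ are collinear and $|w_j|<0.568$. Let $w$ be the difference of the two extreme $w_j$. Then $\gamma_w$ is overlapping and $|\im w|<\pi/2$, so $|w|<0.568$. The function $u_{\gamma_w}$ is constant on $\Gamma_0z$, so Step 1 gives $u_{\gamma_w}(z)<U_1$.

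Two consecutive $w_j$ differ by $\tau w$, where $0<\tau\le1/(n-1)$. We have
\[ |\sinh(\tau\re w)|\le\tau|\sinh(\re w)|,\qquad |\sin(\tau\im w)|\le\tau|\im w|\le1.06\,\tau|\sin(\im w)|. \]
By (\ref{displacement}), $u(z)\le u_{\gamma_{\tau w}}(z)\le1.06\,U_1/(n-1)$.
\end{proof}

Let $c_0$ be the greatest distance from $p_0$ to a point of $K$.

\begin{corollary}\label{long}
For every $L\ge r_0$ we have
\[ 0.2857\cdot\#\{i:r_i\ge L\}\le\vol\{z\in M:f(z)\ge L-c_0\}+0.48\vol\thin. \]
\end{corollary}

\begin{proof}
For each $i$ with $r_i\ge L$, let $K_i$ be the copy of $K$ that Proposition \ref{multiplicity} places in a sector of $e_i$. Since $f(m_i)=r_i$, we have $f\ge L-c_0$ on $K_i$. For $z\in M$, let $n_i(z)$ be the number of points of $K_i$ lying over $z$. Then $\int_Mn_i=\vol K>0.2857$.

By Proposition \ref{disjoint}, at most one of the numbers $n_i(z)$ is non-zero for a given $z$. The sequence $U_k$ is decreasing, so Proposition \ref{multiplicity} gives
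\[ \sum_in_i\le\mathbf 1_{\{f\ge L-c_0\}}+\sum_{k\ge1}\mathbf 1_{\{u\le U_k\}}. \]
Integrate this over $M$, and apply Lemma \ref{tubes}. The result follows, because
\[ \sum_{k\ge1}\frac{U_k^2}{u_0^2}\le\frac{0.304^2}{0.3329}\Bigl(1+1.06^2\Bigl(\frac{\pi^2}6-1\Bigr)\Bigr)<0.48.\qedhere \]
\end{proof}

\section{The volume bound}\label{volume}

We need two results from the literature. The first is a consequence of the $\log3$ theorem.

\begin{theorem}[Shalen {\cite[Theorem A]{Sh2}}]\label{margulis}
For each positive $\lambda<\log3$ there is a constant $V_\lambda$ such that $\lambda$ is a Margulis number for every orientable hyperbolic $3$-manifold of volume greater than $V_\lambda$.
\end{theorem}

The second is an effective form of a theorem of Moriah and Rubinstein \cite{MR}.

\begin{theorem}[Futer--Purcell {\cite[Theorem 1.1]{FP}}]\label{filling}
Let $M$ be a cusped, orientable hyperbolic $3$-manifold with disjoint cusp neighborhoods, and let $g\ge1$. On each cusp torus choose a slope of length greater than $2\pi(2g-1)$, such that every slope meeting it once has length greater than $6(2g-3)$. Then every Heegaard surface of genus $g$ in the resulting Dehn filling is isotopic to a Heegaard surface for $M$.
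\end{theorem}

\begin{theorem}\label{main}
There is a constant $C$ such that every finite-volume orientable hyperbolic $3$-manifold $M$ satisfies
\[ \Hg(M)\le 5.2\vol M+C. \]
\end{theorem}

\begin{proof}
Suppose first that $M$ is closed and $\vol M>V_\eps$. By Theorem \ref{margulis}, $\eps$ is a Margulis number for $M$. Apply Construction \ref{algorithm} with $S$ a single point of $M-\thin$. By Corollary \ref{valence}, at most $D(r_0)$ indices have $r_i\le r_0$. By Corollary \ref{long}, the number of remaining indices is at most $(1.48/0.2857)\vol M<5.2\vol M$. So Proposition \ref{spine} gives
\[ \Hg(M)\le5.2\vol M+D(r_0). \]
The closed manifolds of volume at most $V_\eps$ have bounded Heegaard genus, by the theorem of J\o rgensen and Thurston \cite[Theorem 11]{Hu}. This proves the result for closed manifolds, with a suitable $C\ge D(r_0)$.

Now let $M$ have cusps, and fix an integer $g\ge5.2\vol M+C$. There are arbitrarily long slopes satisfying the hypotheses of Theorem \ref{filling} for this $g$, and hence for every smaller genus. For long enough slopes, the filled manifold $M'$ is hyperbolic and $\vol M'<\vol M$ \cite{Th}. By the closed case, $\Hg(M')\le5.2\vol M+C\le g$. Theorem \ref{filling} then gives $\Hg(M)\le\Hg(M')$.
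\end{proof}

\section{Manifolds with large injectivity radius}\label{large}

The \emph{lune} of two points at distance $t$ is the intersection of the open balls of radius $t$ about them. Let $J(t)$ denote its volume. The bisecting plane cuts the lune into two congruent halves, and polar coordinates about one of the points give
\begin{equation}\label{lunevolume}
J(t)=4\pi\int_{t/2}^t\bigl(\sinh^2s-\tanh(t/2)\sinh s\cosh s\bigr)\,ds\sim\pi e^t\qquad(t\to\infty).
\end{equation}

\begin{theorem}\label{bs}
If a sequence of closed, orientable hyperbolic $3$-manifolds $M_n$ converges to $\HH^3$ in the sense of Benjamini and Schramm, then
\[ \limsup_{n\to\infty}\frac{\Hg(M_n)}{\vol M_n}\le\frac1{2\pi}. \]
\end{theorem}

\begin{proof}
Fix $\eta>0$ and $L>\max(r_0,c_0,1)$. The hypothesis implies that $\vol M_n\to\infty$. So by Theorem \ref{margulis} we may assume that $\eps$ is a Margulis number for $M=M_n$. Let $B\subset M$ be the set of points of injectivity radius less than $10L$. Then $\thin\subset B$, and $\vol B=o(\vol M)$ as $n\to\infty$. The ball of radius $4L$ about any point of $M-B$ is embedded and misses $\thin$.

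Let $S$ consist of a Poisson point process of intensity $\eta$ on $M-\thin$, together with one fixed point $q\in M-\thin$. Apply Construction \ref{algorithm}. By Proposition \ref{spine}, $\Hg(M)$ is at most the expected value of $N$. We divide the indices $i$ into three classes.

First consider the indices with $r_i\ge L$. Let $V$ be the volume of a ball of radius $L-c_0$ in $\HH^3$. For $z\in M-B$, the probability that $f(z)\ge L-c_0$ is at most $e^{-\eta V}$. By Corollary \ref{long}, the expected number of these indices is at most $(4e^{-\eta V}+o(1))\vol M$.

Next consider the indices with $r_i<L$ for which an endpoint of $e_i$ lies over $B\cup\{q\}$. By Corollary \ref{valence}, their expected number is at most $D(L)(\eta\vol B+1)=o(\vol M)$.

Each remaining index determines a pair of distinct Poisson points of $M-B$, at distance less than $2L$, and different indices determine different pairs. The lune of such a pair is embedded in $M-\thin$. By Lemma \ref{lune}, it contains no point of the process. By the Mecke formula \cite[Theorem 4.4]{LP}, the expected number of such pairs is at most $I(\eta)\vol M$, where
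\[ I(\eta)=\frac{\eta^2}2\int_0^\infty4\pi\sinh^2t\;e^{-\eta J(t)}\,dt. \]

Letting $n\to\infty$ and then $L\to\infty$, we obtain $\limsup\Hg(M_n)/\vol M_n\le I(\eta)$ for every $\eta>0$. Let $0<\delta<1$. By (\ref{lunevolume}), $J(t)\ge(1-\delta)\pi e^t$ outside a bounded interval. That interval contributes $O(\eta^2)$ to $I(\eta)$ as $\eta\to0$. Using $\sinh^2t\le e^{2t}/4$ and substituting $\tau=e^t$, we find
\[ I(\eta)\le O(\eta^2)+\frac{\pi\eta^2}2\int_0^\infty\tau e^{-(1-\delta)\pi\eta\tau}\,d\tau=O(\eta^2)+\frac1{2\pi(1-\delta)^2}. \]
The theorem follows on letting $\eta\to0$ and then $\delta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} I. Agol, C. J. Leininger and D. Margalit, \emph{Pseudo-Anosov stretch factors and homology of mapping tori}, J. Lond. Math. Soc. 93 (2016), 664--682.

\bibitem{BCP} T. Budzinski, N. Curien and B. Petri, \emph{On Cheeger constants of hyperbolic surfaces}, arXiv:2207.00469.

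\bibitem{DJ} M. W. Davis and T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

\bibitem{DS} J. DeBlois and P. B. Shalen, \emph{Volume and topology of bounded and closed hyperbolic $3$-manifolds, II}, arXiv:2403.06058.

\bibitem{FMW} M. Fr\c{a}czyk, S. Mellick and A. Wilkens, \emph{Poisson--Voronoi tessellations and fixed price in higher rank}, arXiv:2307.01194.

\bibitem{FP} D. Futer and J. S. Purcell, \emph{Explicit Dehn filling and Heegaard splittings}, Comm. Anal. Geom. 21 (2013); arXiv:1204.3617.

\bibitem{Gr} M. Gromov, \emph{Almost flat manifolds}, J. Differential Geom. 13 (1978), 231--241.

\bibitem{GS1} R. K. Guzman and P. B. Shalen, \emph{The ratio of homology rank to hyperbolic volume, I}, arXiv:2110.14847.

\bibitem{GS2} R. K. Guzman and P. B. Shalen, \emph{The ratio of homology rank to hyperbolic volume, II}, arXiv:2207.00040.

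\bibitem{Hu} K. Husz\'ar, \emph{On the pathwidth of hyperbolic $3$-manifolds}, arXiv:2105.11371.

\bibitem{KR} T. Kobayashi and Y. Rieck, \emph{A linear bound on the tetrahedral number of manifolds of bounded volume (after J\o rgensen and Thurston)}, arXiv:1205.2441.

\bibitem{KM} S. Kojima and Y. Miyamoto, \emph{The smallest hyperbolic $3$-manifolds with totally geodesic boundary}, J. Differential Geom. 34 (1991), 175--192.

\bibitem{KMRT} M. A. Koyama, F. M\'emoli, V. Robins and K. Turner, \emph{Computation of degree-$1$ persistent homology on larger point-clouds using the Reduced Vietoris--Rips filtration}, arXiv:2307.16333.

\bibitem{La} M. Lackenby, \emph{Heegaard splittings, the virtually Haken conjecture and property $(\tau)$}, Invent. Math. 164 (2006), 317--359.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2018.

\bibitem{MPV} S. Matveev, C. Petronio and A. Vesnin, \emph{Two-sided asymptotic bounds for the complexity of some closed hyperbolic three-manifolds}, arXiv:math/0602372.

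\bibitem{MR} Y. Moriah and H. Rubinstein, \emph{Heegaard structures of negatively curved $3$-manifolds}, Comm. Anal. Geom. 5 (1997), 375--412.

\bibitem{Sh1} P. B. Shalen, \emph{Hyperbolic volume, Heegaard genus and ranks of groups}, arXiv:0904.0191.

\bibitem{Sh2} P. B. Shalen, \emph{Small optimal Margulis numbers force upper volume bounds}, Trans. Amer. Math. Soc. 365 (2013); arXiv:1010.2736.

\bibitem{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem{To} G. T. Toussaint, \emph{The relative neighbourhood graph of a finite planar set}, Pattern Recognition 12 (1980), 261--268.

\bibitem{Ur} R. B. Urquhart, \emph{Algorithms for computation of relative neighbourhood graph}, Electronics Letters 16 (1980), 556--557.

\end{thebibliography}

\end{document}
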